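\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}\newcommand{\mE}{\mathbf{E}}
\newcommand{\mI}{\mathbf{I}}\newcommand{\mL}{\mathbf{L}}
\newcommand{\mM}{\mathbf{M}}\newcommand{\mN}{\mathbf{N}}
\newcommand{\mP}{\mathbf{P}}\newcommand{\mR}{\mathbf{R}}
\newcommand{\mX}{\mathbf{X}}\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}

\title{A Short Proof for Dynamic Matrix Inverse\\ and Graph Algorithms with Predictions}
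\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Brand, Forster, Nazari, and Polak (SODA 2024) showed that a queue of $n$ predicted updates makes it possible to maintain the rank, the determinant, and rows of the inverse of an $n\times n$ matrix under rank-1 updates in $O(n^{\omega-1}+n\min\{\eta,n\})$ worst-case time, where $\eta$ is the position of the performed update in the queue. They derived the same bound for reachability, triangle detection, maximum matching size, and related problems under vertex updates.

We give a short, self-contained proof with the same bounds. Each queued update keeps an outdated copy of the one row vector that it will need, and this copy is at most $O(\eta)$ steps old when the update is at position $\eta$. A single refresh rule maintains this property in the worst case. The proof needs no hierarchy of implicit inverses, no reduction from matrix formulas, and no restarts.
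\end{abstract}

\section{Introduction}

A dynamic algorithm with predictions is told which updates are expected next. The updates may then arrive in a different order, and the running time should grow gradually with the disorder. Van den Brand, Forster, Nazari, and Polak~\cite{BFNP24} obtained three groups of results in this model. Our subject is the algebraic one, which has the longest proof. It consists of their main data structure \cite[Theorem~4.1]{BFNP24} and the resulting theorem on vertex updates \cite[Theorems~1.4 and~5.1]{BFNP24}. The other two groups, on partially dynamic problems and on predicted deletion times, are independent of it and are not treated here. We are guided by the following question:
\begin{center}
\emph{How little needs to be stored about an inverse whose updates are predicted?}
\end{center}

\paragraph{Online and Offline Inverses.}
An explicit inverse can follow a rank-1 update in $O(n^2)$ time~\cite{SM50}. If the next $n$ column updates are known, fast matrix multiplication brings the cost down to $O(n^{\omega-1})$ \cite{SM10,BNS19}. The proof in~\cite{BFNP24} adapts this look-ahead technique to inaccurate predictions. It keeps a chain of $\log n$ implicit inverses, each expressed through the next. The chain is fast only for column updates, so predicted rank-1 updates are first encoded as entry updates to a larger matrix, which is rebuilt periodically. Both the chain and the rebuilding then have to be de-amortized.

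\paragraph{Warm-up: Outdated Rows Are Enough.}
Our starting point is the Sherman--Morrison formula in product form.

\begin{observation}\label{obs:sm}
Let $\mN$ be invertible, let $a$ be a column vector, and let $y$ be a row vector. Put $z=y\mN^{-1}$ and $\delta=1+za$. Then $\det(\mN+ay)=\delta\det\mN$, and if $\delta\ne0$, then
\[(\mN+ay)^{-1}=\mN^{-1}(\mI-\delta^{-1}az).\]
\end{observation}
\begin{proof}
We have $\mN+ay=(\mI+az)\mN$ and $\det(\mI+az)=\delta$. For $\delta\neq0$, multiplying out gives $(\mI+az)(\mI-\delta^{-1}az)=\mI$.
\end{proof}

Thus an update needs to know only one row vector, $y\mN^{-1}$. Its effect is to multiply the inverse from the right by a factor that can be applied to a row in $O(n)$ time. If we record these factors, a copy of $y\mN^{-1}$ that is $\ell$ updates old can be brought up to date in $O(n\ell)$ time. The whole task is therefore to ensure that the copy for queue position $\eta$ is $O(\eta)$ updates old.

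\subsection{Our Results}

We reprove the following theorem, where $\eta_i$ is the position of the $i$-th performed update in the queue of predictions, and $\eta_i=\infty$ if the update is not in the queue.

\begin{theorem}[\cite{BFNP24}; full details in Theorem~\ref{thm:graph}]\label{thm:intro}
Under vertex updates with predictions, triangle detection, directed cycle detection, single-source reachability, strong connectivity, maximum matching size, and the number of vertex-disjoint $st$-paths can be maintained with $O(n^\omega)$ preprocessing time and $O(n^{\omega-1}+n\min\{\eta_i,n\})$ worst-case time for the $i$-th update. Hence $\Theta(n)$ updates take $O(n^\omega+n\sum_i\min\{\eta_i,n\})$ time in total.
\end{theorem}

The work lies in the matrix data structure, Theorem~\ref{thm:matrix}. We prove it using only static fast linear algebra and the Schwartz--Zippel lemma. Table~\ref{tab:compare} compares the two proofs.

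\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs of the matrix theorem.}\label{tab:compare}
\begin{tabular}{@{}p{0.17\textwidth}p{0.42\textwidth}p{0.34\textwidth}@{}}
\toprule
 & \cite{BFNP24} & This paper\\
\midrule
Stored data & Chain of implicit inverses, and precomputed rows of each & List of factors, and outdated rows\\[3pt]
Dense $u,v$ & Reduced to entry updates through the matrix formula theorem of~\cite{Bra21} & Handled directly\\[3pt]
Sliding queue & Restart every $n/2$ updates & No restarts\\[3pt]
Worst case & Chain relinked to old or new versions of its levels; restarts de-amortized separately & Each job reads only finished data\\[3pt]
Singular matrices & Cited rank lemma, with rollbacks & Lemma~\ref{lem:border}, proved here; no rollbacks\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Discussion}\label{sec:discussion}

\paragraph{Updates That Depend on the Order.}
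Overwriting a row or a column is a rank-1 update, but its vectors depend on the old contents, and hence on the order in which earlier updates are performed. For this reason Theorem~\ref{thm:matrix} is slightly more general than \cite[Theorem~4.1]{BFNP24}. In an update $uv^\top$ only $v$ has to be predicted, and row replacements may be queued as well. The extension costs one line in the proof.

\paragraph{Terminals.}
In the $st$-paths problem, updates take place at vertices other than $s$ and $t$. Edges at the terminals still change through their other endpoints. The reduction in~\cite{BFNP24} needs this convention too, although it is not stated there: an update at $s$ can change the answer by $n-2$, while a rank-1 update changes a rank by at most one.

\subsection{Related Work}

The closest work is~\cite{BFNP24}, and we know of no later proof of its theorem. Precomputing rows for geometrically growing windows of future updates is an idea from that paper and from the look-ahead algorithms of Sankowski and Mucha~\cite{SM10} and van den Brand, Nanongkai, and Saranurak~\cite{BNS19}; see also Kavitha~\cite{Kav14}. We keep this idea. Our contribution is to make the rows depend on nothing but a chronological list of factors. Then the windows can hold arbitrary vectors, and the levels can be refreshed without interfering with each other.

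The other ingredients are known. The list of factors is the product form of the inverse of Dantzig and Orchard-Hays~\cite{DO54}. The identity in Lemma~\ref{lem:batch} is the compact WY, or UT, representation from numerical linear algebra~\cite{SV89,JLQ06}. Spreading a rebuild over later operations goes back to Overmars and van Leeuwen~\cite{OL81}. A dyadic schedule like ours, in which each job starts from a finished job one level up, is used for an approximate inverse in \cite[Appendix~D]{Opt26}. Maintaining the rank through a random border is due to Sankowski~\cite{San07}, and Lemma~\ref{lem:border} is a variant of his construction. That the changes to the border are predictable was already used in \cite{BNS19,BFNP24}. The encodings of graph problems in Section~\ref{sec:graphs} are the standard ones \cite{Lov79,San04,San07,BNS19}, as in~\cite{BFNP24}.

Henzinger, Saha, Seybold, and Ye~\cite{HSSY24} study lower bounds and algorithms for related prediction models. Liu and Srinivas~\cite{LS24} give a general transformation of offline algorithms, which bounds the total work up to polylogarithmic factors.

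\subsection{Notation}

We fix a constant $2<\omega\le3$ such that $n\times n$ matrices over the field $\F$ can be multiplied in $O(n^\omega)$ time, counting field operations at unit cost. Rank, determinant, and inverse can then be computed in $O(n^\omega)$ time~\cite{BH74,IMH82}. We write $\mM_i$ for the $i$-th row of $\mM$ and $e_i$ for the $i$-th unit column vector. For an $n\times n$ matrix, $\corank\mM=n-\rank\mM$. We assume $n\ge4$.

The Schwartz--Zippel lemma~\cite{Sch80,Zip79} says that a nonzero polynomial of degree $d$ vanishes with probability at most $d/|S|$ when its variables are drawn independently and uniformly from a finite set $S\subseteq\F$. As usual, the number of operations is polynomial in $n$, and \emph{with high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any desired constant $c$. If $\F$ is too small for this, we compute in an extension field of polynomial size, again at unit cost, as does~\cite{BFNP24}.

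\section{Technical Overview}

\paragraph{Dynamic Matrix Inverse (Section~\ref{sec:matrix}).}
For each power of two $k$ up to $\Theta(n)$, once every $k$ steps, we tabulate the rows for the first $4k$ queue positions. A queued update advances by at most one position per step, so the latest finished table for $2k$ already contains older copies of all these rows. They are $O(k)$ steps old, and a few matrix products bring them up to date in $O(nk^{\omega-1})$ time. Spread over $k$ steps and summed over $k$, this is $O(n^{\omega-1})$ per step. An update at position $\eta$ takes its row from the table with $k\approx\eta$ and pays $O(n\eta)$ to catch up.

To handle singular matrices, we add a random border whose active width equals the corank. The width moves by one at a time, so the vectors that change it behave like a second queue.

\paragraph{Graph Problems (Section~\ref{sec:graphs}).}
Each answer can be read from the rank, the determinant, or a row of the inverse of a matrix in which a vertex update overwrites $O(1)$ rows and columns.

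\section{Dynamic Matrix Inverse with Predictions}\label{sec:matrix}

An \emph{update} to $\mM\in\F^{n\times n}$ is either a rank-1 update $\mM\gets\mM+uv^\top$ or a row replacement $\mM_i\gets b^\top$. When a rank-1 update is queued, it suffices to give $v$ and to supply $u$ at the time the update is performed. Theorem~4.1 of~\cite{BFNP24} and the remark after it are contained in the following statement.

\begin{theorem}\label{thm:matrix}
There is a data structure for a matrix $\mM\in\F^{n\times n}$ and a queue, required always to hold at least $n$ updates, with the following operations and worst-case running times.
\begin{itemize}
\item \textsc{Initialize} receives $\mM$ and $n$ queued updates, and takes $O(n^\omega)$ time.
\item \textsc{AppendUpdate} adds an update to the end of the queue in $O(n)$ time.
\item \textsc{PerformUpdate}$(\eta)$ applies and removes the $\eta$-th update of the queue. For $\eta=\infty$ it applies an update given on the spot. It returns the rank and determinant of the new matrix. If the update is $uv^\top$ and the previous matrix $\mM'$ was invertible, it also returns $v^\top\mM'^{-1}$. It takes $O(n^{\omega-1}+n\min\{\eta,n\})$ time.
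\end{itemize}
All answers are correct w.h.p. Under the promise that $\mM$ is always invertible, the data structure is deterministic.
\end{theorem}

\subsection{Applying Many Factors at Once}

A \emph{factor} is a $2n\times2n$ matrix $\mI+az$, stored as the column $a$ and the row $z$. Multiplying a row $w$ by a factor takes $O(n)$ time, since the result is $w+(wa)z$.

\begin{lemma}\label{lem:batch}
Let $k\le n$. Given a matrix $\mR$ with $O(k)$ rows and $2n$ columns, and $\ell=O(k)$ factors $\mE_s=\mI+a_sz_s$, we can compute $\mR\mE_1\cdots\mE_\ell$ in $O(nk^{\omega-1})$ time.
\end{lemma}
\begin{proof}
Let $\mC$ have columns $a_s$, let $\mZ$ have rows $z_s$, and let $\mL$ be the strictly upper triangular part of $\mZ\mC$. Expanding $\mE_1\cdots\mE_\ell$ gives $\mI$ plus one term
$a_{s_1}(z_{s_1}a_{s_2})\cdots(z_{s_{j-1}}a_{s_j})z_{s_j}$
for each nonempty sequence $s_1<\dots<s_j$. For fixed $j$ these terms sum to $\mC\mL^{j-1}\mZ$. Since $\mL^\ell=0$,
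\[\mR\mE_1\cdots\mE_\ell=\mR+(\mR\mC)(\mI-\mL)^{-1}\mZ .\]
Computing $\mZ\mC$ and evaluating the right-hand side takes one inversion and $O(n/k)$ products of matrices of size $O(k)\times O(k)$.
\end{proof}

\subsection{Row Queries with Predictions}

The next lemma is the core of the proof. It concerns an arbitrary product of factors and makes no reference to inverses.

Time advances in steps. At each time $t=0,1,\dots$ we have access to \emph{windows} $W_t(1)\subseteq\dots\subseteq W_t(n)$. These are sets of \emph{keys}, which are row vectors of length $2n$ with identifiers. We require that $W_t(r)$ has size $O(r)$, that its identifiers can be listed in $O(r+\log n)$ time, and that
\begin{equation}\label{eq:window}
W_{t+1}(r)\subseteq W_t(r+1)\qquad\text{for all }r<n .
\end{equation}

\begin{lemma}\label{lem:rows}
Let $\mB_0\in\F^{2n\times2n}$ and $\mB_t=\mB_{t-1}\mE_t$, where the factor $\mE_t$ is revealed in step $t$. There is a deterministic data structure with $O(n^\omega)$ preprocessing time and $O(n^{\omega-1})$ worst-case time per step that answers the following queries at any time $t$.
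\begin{itemize}[noitemsep]
\item Given $r$ and a key $w\in W_t(r)$, it returns $w\mB_t$ in $O(nr)$ time.
\item Given an arbitrary row $w$, it returns $w\mB_t$ in $O(n^2)$ time.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:window} gives
\begin{equation}\label{eq:nested}
W_t(r)\subseteq W_\tau(r')\qquad\text{whenever }\tau\le t\text{ and }r+(t-\tau)\le r'\le n .
\end{equation}

\paragraph{Tables.}
We record all factors. Let $K$ be the largest power of two with $4K\le n$. For each $k=1,2,4,\dots,K$ and each multiple $t$ of $k$, the table $T(k,t)$ holds the rows $w\mB_t$ for all $w\in W_t(4k)$, in a search tree indexed by identifiers. The table $T(K,t)$ also holds the matrix $\mB_t$.

The tables for $t=0$ are obtained during preprocessing from one matrix product. For $t>0$, we list $W_t(4k)$ at the end of step $t$ and then compute $T(k,t)$ by a job whose work is divided evenly among the next $k$ steps. Consequently,
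\begin{equation}\label{eq:fresh}
\text{at every time $t$ and for every $k$, some table $T(k,\tau)$ with $0\le t-\tau<2k$ is finished.}
\end{equation}

\paragraph{Jobs.}
For $k<K$, the job for $T(k,t)$ uses a table $T(2k,\tau)$ that is finished at time $t$ and has $t-\tau<4k$. It exists by \eqref{eq:fresh}. By \eqref{eq:nested} we have $W_t(4k)\subseteq W_\tau(8k)$, so this table contains $w\mB_\tau$ for every key $w$ that we need. The job multiplies these rows by $\mE_{\tau+1}\cdots\mE_t$ using Lemma~\ref{lem:batch}.

For $k=K$, the table $T(K,t-K)$ is finished at time $t$. The job computes $\mB_t$ from $\mB_{t-K}$ by Lemma~\ref{lem:batch}, which applies since $K>n/8$. It then multiplies the keys by $\mB_t$.

In both cases the job takes $O(nk^{\omega-1})$ time. It reads only its list of keys, past factors, and a finished table, none of which ever changes. One job is running for each $k$, so a step costs $O(n)$ for listing windows plus
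\[\sum_{k=1,2,4,\dots,K}O(nk^{\omega-2})=O(n^{\omega-1}).\]

\paragraph{Queries.}
Let $w\in W_t(r)$ with $r\le K$. Take the power of two $k$ with $r\le k<2r$ and the table $T(k,\tau)$ from \eqref{eq:fresh}. By \eqref{eq:nested} we have $w\in W_\tau(4k)$, so we can look up $w\mB_\tau$. Applying the fewer than $2k$ factors $\mE_{\tau+1},\dots,\mE_t$ one by one takes $O(nr)$ time.

For an arbitrary $w$, take the table $T(K,\tau)$ from \eqref{eq:fresh}, compute $w\mB_\tau$, and apply the fewer than $2K$ later factors. This takes $O(n^2)$ time, and it also covers the case $r>K>n/8$.
\end{proof}

\subsection{Singular Matrices}

Let $\mX,\mY\in\F^{n\times n}$ have independent uniform entries from a finite set $S\subseteq\F$. For $0\le h\le n$, let $\mP_h$ be the $n\times n$ diagonal matrix with $h$ ones followed by zeros, and define
\[\mN(\mM,h)=\begin{bmatrix}\mM&\mX\\ \mP_h\mY&\mI-\mP_h\end{bmatrix}.\]
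So row $n+j$ is $(\mY_j,0)$ for $j\le h$ and $(0,e_j^\top)$ for $j>h$.

\begin{lemma}\label{lem:border}
For every $\mM\in\F^{n\times n}$ the following hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\det\mN(\mM,0)=\det\mM$. If this is nonzero, the top-left block of $\mN(\mM,0)^{-1}$ is $\mM^{-1}$.
\item If $h<\corank\mM$, then $\mN(\mM,h)$ is singular.
\item If $h\ge\corank\mM$, then $\mN(\mM,h)$ is singular with probability at most $2n/|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the matrix is block triangular with diagonal blocks $\mM$ and $\mI$. For (b), its first $n$ columns have rank at most $\rank\mM+h<n$.

For (c), the determinant is a polynomial of degree at most $2n$ in the entries of $\mX$ and $\mY$, so by Schwartz--Zippel it suffices to find one point where it is nonzero. Choose a nonsingular submatrix $\mM[I,J]$ with $|I|=|J|=n-h$. Let the first $h$ columns of $\mX$ be the $e_i$ with $i\notin I$, and let the first $h$ rows of $\mY$ be the $e_j^\top$ with $j\notin J$. Expanding along the last $n$ rows, and then along these $h$ columns, leaves $\pm\det\mM[I,J]\ne0$.
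\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We keep an integer $h$, which equals $\corank\mM$ between operations. For $\mN=\mN(\mM,h)$ we keep $\det\mN$, and we run Lemma~\ref{lem:rows} on $\mB=\mN^{-1}$. All of this is initialized in $O(n^\omega)$ time. The queue is a balanced search tree with subtree sizes.

\paragraph{Changes and Their Keys.}
We change $\mN$ in three ways. Each change adds a matrix $ay$ to $\mN$, and $z=y\mB$ is obtained from one query $w\mB$ for a key $w$ that is known in advance:
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
Change & Key $w$ & $a$ & $y$ & $z$\\
\midrule
$\mM\gets\mM+uv^\top$ & $(v^\top,0)$ & $(u^\top,0)^\top$ & $w$ & $w\mB$\\
$\mM_i\gets b^\top$ & $(b^\top,\mX_i)$ & $e_i$ & $w-\mN_i$ & $w\mB-e_i^\top$\\
$h$ goes from $j-1$ to $j$, or back & $g_j=(\mY_j,-e_j^\top)$ & $\pm e_{n+j}$ & $w$ & $w\mB$\\
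\bottomrule
\end{tabular}
\end{center}
By Observation~\ref{obs:sm}, the change keeps $\mN$ invertible exactly if $\delta=1+za\ne0$. In that case we carry it out by multiplying the stored determinant by $\delta$ and making one step of Lemma~\ref{lem:rows} with the factor $\mI-\delta^{-1}az$.

\paragraph{Windows.}
The window $W(r)$ consists of the keys of the first $r$ queued updates and the keys $g_j$ with $|j-h|\le r$. An update is removed from the queue in the step that applies it. Thus a step changes $h$, and the position of each remaining update, by at most one. \textsc{AppendUpdate} only writes down a key, in $O(n)$ time, and does not affect the first $n$ positions. Hence \eqref{eq:window} holds.

\paragraph{Update.}
\textsc{PerformUpdate} proceeds as follows.
\begin{enumerate}[noitemsep]
\item If $h=0$ and the update is $uv^\top$, report the first $n$ entries of $(v^\top,0)\mB$.
\item If $h<n$, increase $h$ by one.
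\item Apply the update.
\item Do twice: if $h>0$ and decreasing $h$ by one keeps $\mN$ invertible, decrease it.
\item Report the rank $n-h$. Report the determinant $\det\mN$ if $h=0$, and $0$ otherwise.
\end{enumerate}
We abort if the initial $\mN$ is singular, or if line 2 or 3 would make $\mN$ singular.

\paragraph{Complexity.}
The procedure makes at most four steps and five queries. Each query is for a key $g_j\in W(1)$ or for the key of the update, which lies in $W(\eta)$ if $\eta\le n$. By Lemma~\ref{lem:rows}, the time is $O(n^{\omega-1}+n\min\{\eta,n\})$.

\paragraph{Correctness.}
Call $\mM$ \emph{good} if $\mN(\mM,h)$ is invertible for all $h$ with $\corank\mM\le h\le n$. By Lemma~\ref{lem:border}(c) and a union bound, w.h.p.\ all matrices in the update sequence are good, provided $|S|$ is a large enough polynomial in $n$. Correct answers do not depend on $\mX$ and $\mY$. So the bound also holds against an adaptive adversary, by applying it to the sequence that arises when all answers are correct.

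Suppose that all matrices are good, and consider an update from $\mM'$ to $\mM$ that starts with $h=\corank\mM'$. The two coranks differ by at most one. After line 2, therefore, $h$ is at least both of them and at most $\corank\mM+2$. So $\mN$ stays invertible in lines 2 and 3. By goodness and Lemma~\ref{lem:border}(b), line 4 ends with $h=\corank\mM$. The reported values are correct by Lemma~\ref{lem:border}(a).

If $\mM$ is always invertible, we set $\mX=\mY=0$ and omit lines 2 and 4. Then $h$ stays $0$ and no randomness is used.
\end{proof}

\section{Fully Dynamic Graph Algorithms with Predictions}\label{sec:graphs}

Let $G$ be a directed graph without loops on the vertex set $\{1,\dots,n\}$. A \emph{vertex update} names a vertex and gives its new sets of in- and out-neighbors. Matchings refer to the underlying undirected graph. The source $s$ and the target $t$ are fixed, with the convention of Section~\ref{sec:discussion} for $st$-paths.

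\begin{theorem}\label{thm:graph}
Each problem of Theorem~\ref{thm:intro} has a data structure, correct w.h.p., with the following operations and worst-case running times. Its queue is required always to hold at least $n$ vertex updates.
\begin{itemize}[noitemsep]
\item \textsc{Initialize} receives $G$ and $n$ queued vertex updates, and takes $O(n^\omega)$ time.
\item \textsc{AppendUpdate} adds a vertex update to the end of the queue in $O(n)$ time.
\item \textsc{PerformUpdate}$(\eta)$ applies and removes the $\eta$-th queued update (or applies an unqueued one, if $\eta=\infty$) and returns the new answer in $O(n^{\omega-1}+n\min\{\eta,n\})$ time.
\end{itemize}
\end{theorem}

All six problems use the same reduction.

\begin{lemma}\label{lem:reduce}
Let $\mM(G)$ be a square matrix of dimension $O(n)$. Suppose that a vertex update overwrites $O(1)$ of its rows and columns, whose indices and new contents can be computed from the update alone in $O(n)$ time. Then the rank and determinant of $\mM(G)$ can be maintained within the bounds of Theorem~\ref{thm:graph}. Just before and just after each update, if $\mM(G)$ is invertible, we can also obtain $O(1)$ rows of its inverse whose indices are determined by the update.
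\end{lemma}
\begin{proof}
Run Theorem~\ref{thm:matrix} and keep an explicit copy of the matrix. Queue each vertex update as a block of matrix updates. An overwritten row is a row replacement. An overwritten column $j$ is a rank-1 update with $v=e_j$, where $u$, the new column minus the current one, is computed when the update is performed. A request for row $j$ of the inverse is a rank-1 update with $u=0$ and $v=e_j$.

Pad all blocks with zero updates to the same constant length $c$, chosen so that $cn$ is at least the dimension. The vertex update at position $\eta$ is performed by $c$ calls to \textsc{PerformUpdate}$(c(\eta-1)+1)$.
\end{proof}

With a larger $c$, any lower bound $\Omega(n)$ on the queue length suffices. If the whole prediction is given at the start, we fill up the queue with blocks of zero updates.

Below we compute in $\F_p$ for a sufficiently large prime $p$, polynomial in $n$. Each pair of vertices has a variable $x_{ij}$, for which we substitute a random field element once, at initialization. Every answer depends on whether certain polynomials of degree $O(n)$ in these variables vanish, and there are polynomially many such tests in total. By Schwartz--Zippel, w.h.p.\ the substitution preserves all their outcomes. The initial answers are computed directly in $O(n^\omega)$ time.

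\subsection{Triangle Detection}

Let $\mA$ be the $0/1$ adjacency matrix, and apply Lemma~\ref{lem:reduce} to
\[\begin{bmatrix}\mI&-\mA&&\\&\mI&-\mA&\\&&\mI&-\mA\\&&&\mI\end{bmatrix}.\]
This matrix is always invertible, and the top-right block of its inverse is $\mA^3$. The entry $(\mA^3)_{ii}$ counts the directed triangles through $i$, and it is recovered exactly if $p>n^2$. An update at $i$ overwrites three rows and three columns, and affects only triangles through $i$. So we maintain the number of triangles by reading $(\mA^3)_{ii}$ before and after the update.

\subsection{Cycle Detection, Reachability, and Strong Connectivity}

Now let $\mA_{ij}=x_{ij}$ if $(i,j)$ is an edge and $\mA_{ij}=0$ otherwise, and apply Lemma~\ref{lem:reduce} to $\mI-\mA$.

The polynomial $\det(\mI-\mA)$ has one signed monomial for each family of vertex-disjoint directed cycles. These monomials are distinct, and the empty family contributes $1$. Hence the determinant is nonzero, and $\det(\mI-\mA)-1$ is the zero polynomial exactly if $G$ is acyclic.

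As a formal power series, the $(s,j)$ entry of $(\mI-\mA)^{-1}=\sum_{\ell\ge0}\mA^\ell$ is the sum of the monomials of all walks from $s$ to $j$. The monomial of a simple path arises from no other such walk. So the entry, and with it the corresponding cofactor of $\mI-\mA$, is nonzero exactly if $s$ reaches $j$. Row $s$ of the inverse thus gives single-source reachability. Finally, $G$ is strongly connected exactly if $s$ reaches every vertex both in $G$ and in its reverse.

\subsection{Maximum Matching Size and Disjoint \texorpdfstring{$st$}{st}-Paths}

The Tutte matrix of an undirected graph has entry $x_{ij}$ at $(i,j)$ and $-x_{ij}$ at $(j,i)$ for every edge $\{i,j\}$ with $i<j$, and zeros elsewhere. By a theorem of Lov\'asz~\cite{Lov79}, its rank over the field of rational functions is twice the size of a maximum matching. A largest nonzero minor survives the substitution w.h.p., so Lemma~\ref{lem:reduce} maintains the matching size.

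For $st$-paths, build an undirected graph $H$ with vertices $i_{\rm in},i_{\rm out},s_i,t_i$ for each $i\notin\{s,t\}$. It has the $n-2$ edges $i_{\rm in}i_{\rm out}$, which form a matching. In addition, for $i,j\notin\{s,t\}$, the edges $(i,j)$, $(s,i)$, and $(i,t)$ of $G$ give rise to $i_{\rm out}j_{\rm in}$, $s_ii_{\rm in}$, and $i_{\rm out}t_i$, respectively.

Families of vertex-disjoint augmenting paths for this matching correspond to families of internally disjoint $st$-paths in $G$ that avoid the edge $(s,t)$. The largest such family has $\nu(H)-(n-2)$ members, where $\nu(H)$ is the maximum matching size, as one sees from the symmetric difference with a maximum matching. We add one if $(s,t)$ is an edge. An update at $i$ changes only the edges of $H$ at $i_{\rm in}$ and $i_{\rm out}$, so Lemma~\ref{lem:reduce} applies to the Tutte matrix of $H$. This completes the proof of Theorems~\ref{thm:graph} and~\ref{thm:intro}. \qed

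\end{document}
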